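# A short proof of global existence and decay for the inviscid compressible Oldroyd-B model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang and Wen proved that small $H^3$ perturbations of equilibrium in the inviscid compressible Oldroyd-B model on $\mathbb R^3$ exist globally and, for integrable data, decay at the heat-equation rate up to the highest derivative. We give a short proof of both results. One explicit quadratic form in Fourier space yields a monotone energy equivalent to the square of the top-order seminorm alone. All decay rates then follow from one Fourier splitting argument. No local existence theorem, viscous approximation, Hodge decomposition or induction on the order of derivatives is needed.

## 1. The theorem

Consider on $\mathbb R^3$ the system

$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla\big(P(\rho)+q(\eta)\big)=\operatorname{div}\tau,\\
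&\eta_t+\operatorname{div}(\eta u)=\varepsilon\Delta\eta,\\
&\tau_t+\operatorname{div}(u\tau)-(\nabla u\,\tau+\tau\nabla u^T)-k\eta(\nabla u+\nabla u^T)=\varepsilon\Delta\tau-b\tau .
\end{aligned}\tag{1}
$$

Here $\tau$ is a symmetric matrix, $P(\rho)=a\rho^\gamma$ and $q(\eta)=k(L-1)\eta+\mathfrak z\eta^2$. The constants $a,k,\varepsilon$ and $b=A_0/(2\lambda)$ are positive, and $\gamma>1$, $L\ge1$, $\mathfrak z\ge0$. This is the model of Barrett, Lu and Süli [2] without viscosity, written as in [1] for $\tau=\mathbb T-k\eta\mathbb I$.

Fix $\tilde\rho,\tilde\eta>0$ and put $X=(\rho-\tilde\rho,u,\eta-\tilde\eta,\tau)$. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_p$ for the $L^p$ norm. Unless stated otherwise, constants depend only on the parameters above.

**Theorem.** There are $\theta,C>0$ such that the following holds whenever $\|X_0\|_{H^3}\le\theta$.

**(a)** System (1) has a unique solution with $X\in C([0,\infty);H^3)$, $X(0)=X_0$ and $\rho>0$. It satisfies $\eta>0$ and

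$$
\sup_{t\ge0}\|X\|_{H^3}^2+\int_0^\infty\Big(\|\nabla(\rho,u)\|_{H^2}^2+\|\nabla\eta\|_{H^3}^2+\|\tau\|_{H^4}^2\Big)dt\le C\|X_0\|_{H^3}^2 .
$$

Moreover, $(\rho_t,u_t)\in C([0,\infty);H^2)$ and $(\eta_t,\tau_t)\in C([0,\infty);H^1)\cap L^2(0,\infty;H^2)$.

**(b)** Suppose also that

$$I:=\|X_0\|_{H^3}+\|(\rho_0-\tilde\rho,u_0,\eta_0-\tilde\eta,\operatorname{div}\tau_0)\|_1$$

is finite, but not necessarily small. Then for all $t\ge0$,

$$
\begin{aligned}
\|\nabla^mX(t)\|&\le CI(1+t)^{-\frac34-\frac m2},&&m=0,1,2,3,\\
\|\nabla^m\tau(t)\|&\le CI(1+t)^{-\frac54-\frac m2},&&m=0,1,2.
\end{aligned}
$$

These are Theorems 1.1 and 1.2 of [1], with one necessary correction. The arXiv statement of Theorem 1.1 lists $\eta-\tilde\eta\in L^2(0,\infty;H^4)$, whereas the estimate proved there gives $\nabla\eta\in L^2(0,\infty;H^3)$, as in (a). The listed membership follows from (a) on every finite time interval, and on $(0,\infty)$ under the hypothesis of (b). Section 7 shows that it is false on $(0,\infty)$ for general small $H^3$ data.

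### Previous results

The only earlier proof of the theorem that I know is that of Liu, Wang and Wen [1]. It starts from the local theory of the viscous system and passes to the inviscid limit. It uses four energy functionals, with eight small weights and a cubic correction at top order. The low frequencies are analysed separately, by a Hodge decomposition and two systems of corrected modes. The rates are then obtained in four successive stages.

For the model with viscosity, see [3, 4, 5]. For the incompressible model without viscosity, see [6, 7].

### What is new

The contribution is the proof, which rests on three points.

1. **One quadratic form**, with one small parameter, handles all frequencies and all orders of differentiation (Lemma 1). It also covers the endpoint $L=1$, $\mathfrak z=0$, where the weight of $\eta$ in the energies of [1] vanishes.
2. **The top-order energy is monotone by itself**, with no low-frequency remainder (Lemma 2). The third derivatives therefore decay by the same argument as the solution, and the intermediate rates follow by interpolation.
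3. **The low-frequency estimate needs only boundedness of the linear semigroup.** Subtracting the freely relaxing stress accounts for the hypothesis on $\operatorname{div}\tau_0$. A linear Gronwall inequality closes the estimate and gives a constant linear in $I$.

The underlying tools are classical. We use the sound-speed variable of Makino, Ukai and Kawashima [8], compensating terms in the manner of Shizuta and Kawashima [9] and Beauchard and Zuazua [10], Schonbek's Fourier splitting [11], and Friedrichs' frequency truncation. Absorbing nonlinear terms by interpolation follows Guo and Wang [12], whose functionals for compressible Navier–Stokes in $H^N$ give the heat rate up to order $N-1$. A related combination of a homogeneous Lyapunov functional with Fourier splitting is used for Navier–Stokes–Maxwell in [13].

The only non-elementary results we quote are the Sobolev inequalities, the calculus inequalities (3)–(5), and Friedrichs' mollifier lemma.

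## 2. Symmetric form of the equations

Set

$$
\nu=\frac{\gamma-1}2,\qquad c=\sqrt{P'(\tilde\rho)},\qquad \alpha=\frac{\tilde\eta\,q'(\tilde\eta)}{\tilde\rho}\ge0,\qquad \beta=\sqrt{\frac{2k\tilde\eta}{\tilde\rho}},
$$

and introduce $U=(\sigma,u,n,S)$ by

$$
\sigma=\frac{\sqrt{P'(\rho)}-c}{\nu},\qquad n=\frac{\eta-\tilde\eta}{\tilde\eta},\qquad S=\frac{\tau}{\beta\tilde\rho}.
$$

With $\mathbb Du=\frac12(\nabla u+\nabla u^T)$, system (1) is equivalent for $\rho>0$ to

$$
\begin{aligned}
\sigma_t+c\operatorname{div}u&=-u\cdot\nabla\sigma-\nu\sigma\operatorname{div}u,\\
u_t+c\nabla\sigma+\alpha\nabla n-\beta\operatorname{div}S&=-u\cdot\nabla u-\nu\sigma\nabla\sigma+\Big(\alpha-\frac{\tilde\eta q'(\eta)}\rho\Big)\nabla n+\beta\Big(\frac{\tilde\rho}\rho-1\Big)\operatorname{div}S,\\
n_t+\operatorname{div}u-\varepsilon\Delta n&=-\operatorname{div}(nu),\\
S_t-\beta\,\mathbb Du+bS-\varepsilon\Delta S&=-\operatorname{div}(uS)+\nabla u\,S+S\nabla u^T+\beta n\,\mathbb Du .
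\end{aligned}
$$

We abbreviate this as

$$
U_t+AU=N(U),\qquad N(U)=\sum_{l=1}^3B_l(U)\partial_lU. \tag{2}
$$

Split $U=(v,w)$ into its hyperbolic part $v=(\sigma,u)$ and its parabolic part $w=(n,S)$. We need only three properties of the matrices $B_l$:

- They are smooth on $\mathcal O=\{c+\nu\sigma>0\}$.
- They vanish at $U=0$.
- Their $vv$ blocks, $-\begin{pmatrix}u_l&\nu\sigma e_l^T\\ \nu\sigma e_l&u_l\mathbb I\end{pmatrix}$, are symmetric.

We use the standard Gagliardo–Nirenberg and Moser inequalities on $\mathbb R^3$ (see [14, Ch. 2] and [15, Ch. 13]). For $0\le i\le m\le3$,

$$\|f\|_\infty\lesssim\|f\|^{1/2}\|\nabla^3f\|^{1/2},\qquad \|\nabla f\|_\infty\lesssim\|f\|^{1/6}\|\nabla^3f\|^{5/6},\tag{3}$$

$$\big\||\nabla^if|\,|\nabla^{m-i}g|\big\|\lesssim\|f\|_\infty\|\nabla^mg\|+\|g\|_\infty\|\nabla^mf\|,\tag{4}$$

$$\|\nabla^mG(f)\|\lesssim\|\nabla^mf\|.\tag{5}$$

In (5), $G$ is smooth, $G(0)=0$, and $f$ takes values in a fixed compact convex subset of the domain of $G$ containing $0$.

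Let $\delta_0\le1$ be so small that $\|U\|_{H^3}\le\delta_0$ implies $\nu|\sigma|\le c/2$ and $|n|\le1/2$. Then $\rho,\eta>0$. By (5), $\|\nabla^mU\|\simeq\|\nabla^mX\|$ for $m\le3$ whenever either $U$ or $X$ is small in $H^3$. Also $|\sigma|\simeq|\rho-\tilde\rho|$. It therefore suffices to prove the estimates for $U$.

For $\|U\|_{H^3}\le\delta_0$, Leibniz' rule, (4) and (5) give

$$
\|\nabla^mN(U)\|\lesssim\|U\|_\infty\|\nabla^{m+1}U\|,\qquad m=0,1,2. \tag{6}
$$

If $\partial$ is a derivative of order three, then applying (4) with $m=2$ to $\nabla (B_l(U))$ and $\nabla U$ gives

$$
\partial N(U)=\sum_lB_l(U)\partial_l\partial U+\mathcal R_\partial,\qquad \|\mathcal R_\partial\|\lesssim\|\nabla U\|_\infty\|\nabla^3U\|. \tag{7}
$$

Finally, let $Q_l(x)$ be bounded Lipschitz matrices with symmetric $vv$ blocks. For $Z=(Z_v,Z_w)\in H^1$,

$$
\Big|\sum_l\int Q_l\partial_lZ\cdot Z\,dx\Big|\lesssim\|\nabla Q\|_\infty\|Z\|^2+\|Q\|_\infty\|Z\|\,\|\nabla Z_w\|. \tag{8}
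$$

Indeed, the $vv$ block contributes $-\frac12\sum_l\int(\partial_lQ_l^{vv})Z_v\cdot Z_v$. In the term pairing $\partial_lZ_v$ with $Z_w$, integrate by parts once. The remaining terms already contain $\partial_lZ_w$.

## 3. One quadratic form

Let $A(\xi)$ be the symbol of $A$, and write

$$r=|\xi|,\qquad\langle\xi\rangle^2=1+r^2,\qquad\omega=r^2/\langle\xi\rangle^2 .$$

In this section $V=(\sigma,u,n,S)$ is a complex vector with $S^T=S$, and $\langle\cdot,\cdot\rangle$ is the Hermitian product. Define

$$d(\xi,V)=\omega|V|^2+r^2|V_w|^2+|S|^2 .$$

**Lemma 1.** There are Hermitian matrices $H(\xi)$ such that, uniformly in $\xi$ and $V$,

$$\langle H(\xi)V,V\rangle\simeq|V|^2,\qquad \operatorname{Re}\langle H(\xi)A(\xi)V,V\rangle\gtrsim d(\xi,V),\qquad |H(\xi)-H_\infty|\lesssim\langle\xi\rangle^{-1}.$$

Here $H_\infty$ is a constant diagonal matrix whose $vv$ block is the identity.

*Proof.* Define $H$ by $\langle HV,V\rangle=J:=J_0+\kappa^2J_1+\kappa^3J_2+\kappa^4J_3$, where $\kappa>0$ is small and

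$$
\begin{aligned}
J_0&=|\sigma|^2+|u|^2+\alpha|n|^2+|S|^2,& J_1&=\langle\xi\rangle^{-2}\operatorname{Re}\langle iS\xi,u\rangle,\\
J_2&=\langle\xi\rangle^{-2}\operatorname{Re}\langle i\sigma\xi,u\rangle,& J_3&=\Big|n-\frac{\sigma}{c\langle\xi\rangle^2}\Big|^2 .
\end{aligned}
$$

For small $\kappa$ we have $J\ge\frac12(|\sigma|^2+|u|^2+|S|^2)+\kappa^4J_3$. Since $|n|^2\lesssim J_3+|\sigma|^2$, the first claim follows. The third holds with $\langle H_\infty V,V\rangle=J_0+\kappa^4|n|^2$.

For the second, differentiate along $V'=-A(\xi)V$, that is,

$$
\begin{aligned}
\sigma'&=-ic\,\xi\cdot u,& u'&=i\beta S\xi-i(c\sigma+\alpha n)\xi,\\
n'&=-i\xi\cdot u-\varepsilon r^2n,& S'&=\tfrac{i\beta}2(u\otimes\xi+\xi\otimes u)-(b+\varepsilon r^2)S .
\end{aligned}
$$

This gives the identities

$$
\begin{aligned}
J_0'&=-2\alpha\varepsilon r^2|n|^2-2(b+\varepsilon r^2)|S|^2,\\
\langle\xi\rangle^2J_1'&=-\tfrac\beta2\big(r^2|u|^2+|\xi\cdot u|^2\big)-(b+\varepsilon r^2)\operatorname{Re}\langle iS\xi,u\rangle+\operatorname{Re}\langle S\xi,\beta S\xi-(c\sigma+\alpha n)\xi\rangle,\\
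\langle\xi\rangle^2J_2'&=-cr^2|\sigma|^2+c|\xi\cdot u|^2+\operatorname{Re}\langle\sigma\xi,\beta S\xi-\alpha n\xi\rangle,\\
J_3'&=-2\operatorname{Re}\Big[\big(\varepsilon r^2n+i\omega\,\xi\cdot u\big)\Big(\bar n-\frac{\bar\sigma}{c\langle\xi\rangle^2}\Big)\Big].
\end{aligned}
$$

Put

$$p_0=\big(\langle\xi\rangle^2|S|^2+\alpha r^2|n|^2\big)^{1/2},\quad p_1=\sqrt\omega\,|u|,\quad p_2=\sqrt\omega\,|\sigma|,\quad p_3=r|n|.$$

Since $r=\langle\xi\rangle\sqrt\omega$ and $\sqrt\omega\le\min(1,r)$, there are $c_0,C>0$ independent of $\kappa$ such that

$$
\begin{aligned}
J_0'&\le-c_0p_0^2,\\
J_1'&\le-c_0p_1^2+Cp_0(p_0+p_1+p_2),\\
J_2'&\le-c_0p_2^2+C(p_1^2+p_0p_2),\\
J_3'&\le-c_0p_3^2+C(p_1p_2+p_1p_3+p_2p_3).
\end{aligned}
$$

Let $z=(p_0,\kappa p_1,\kappa^{3/2}p_2,\kappa^2p_3)$. In the weighted sum, the negative terms add up to $-c_0|z|^2$, and every other term is at most $C\sqrt\kappa\,|z|^2$. Fixing $\kappa$ small gives

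$$2\operatorname{Re}\langle HAV,V\rangle=-J'\ge\tfrac{c_0}2|z|^2\gtrsim d(\xi,V).\qquad\square$$

In particular $-J'\gtrsim\omega J$, so for some $c_1>0$,

$$|e^{-tA(\xi)}|\lesssim e^{-c_1\omega t}\le1. \tag{9}$$

## 4. Two monotone energies

Let $\Pi_R$ be the Fourier projection onto $|\xi|\le R$. In Sections 4 and 5, $U=U^R$ solves the truncated problem

$$U_t+AU=\Pi_RN(U),\qquad U(0)=\Pi_RU_0. \tag{10}$$

This is an ordinary differential equation in $\Pi_RL^2$, where all Sobolev norms are equivalent. Its vector field is Lipschitz on the ball $\|U\|_{H^3}\le\delta_0$. So it has a smooth solution, which continues as long as it stays inside this ball. All constants below are independent of $R$.

For $j=0,3$ put

$$E_j=\int r^{2j}\langle H\hat U,\hat U\rangle\,d\xi,\qquad D_j=\int r^{2j}d(\xi,\hat U)\,d\xi,$$

and let $E=E_0+E_3$, $D=D_0+D_3$. Then

$$E_3\simeq\|\nabla^3U\|^2,\qquad E\simeq\|U\|_{H^3}^2,\qquad D\simeq\|\nabla U\|_{H^2}^2+\|\nabla n\|_{H^3}^2+\|S\|_{H^4}^2 .$$

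**Lemma 2.** If $\delta_0$ is small enough, there is $c_2>0$ such that, while $\|U\|_{H^3}\le\delta_0$,

$$E_3'+c_2D_3\le0,\qquad E'+c_2D\le0 .$$

*Proof.* Let $\delta=\|U\|_{H^3}=\|\langle\xi\rangle^3\hat U\|$ and $y=\|\nabla^3U\|$. Since $\hat U$ vanishes for $r>R$, Lemma 1 gives $c_2>0$ with

$$E_j'+2c_2D_j\le2|\mathcal N_j|,\qquad \mathcal N_j=\int r^{2j}\langle H\widehat{N(U)},\hat U\rangle\,d\xi .$$

It suffices to show that $|\mathcal N_0|\lesssim\delta D$ and $|\mathcal N_3|\lesssim\delta D_3$.

The first bound follows from the Sobolev embedding $L^{6/5}\subset\dot H^{-1}$:

$$|\mathcal N_0|\lesssim\|N(U)\|_{6/5}\|\nabla U\|\lesssim\|U\|_3\|\nabla U\|^2\lesssim\delta D .$$

For the second, write $H=H_\infty+(H-H_\infty)$. By Plancherel, $H_\infty$ contributes $\sum_\partial\int H_\infty\partial N(U)\cdot\partial U\,dx$, summed over all ordered derivatives of order three. We estimate this by (7) and (8), with $Q_l=H_\infty B_l(U)$, and use $\|\nabla^4w\|\le D_3^{1/2}$. Since $r^6|H-H_\infty|\lesssim r^2\cdot r^3\sqrt\omega$, the remaining contribution is at most $C\|\nabla^2N(U)\|D_3^{1/2}$, to which (6) applies. Altogether,

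$$|\mathcal N_3|\lesssim\|\nabla U\|_\infty\,y^2+\|U\|_\infty\,y\,D_3^{1/2}. \tag{11}$$

The dissipation $D_3$ does not control $y^2$ at low frequencies, but it does control a higher power of $y$. The identity $r^6=(r^6\omega)^{3/4}(\langle\xi\rangle^6)^{1/4}$ and Hölder's inequality give $y^2\le D_3^{3/4}\delta^{1/2}$, that is,

$$y^{4/3}\le\delta^{1/3}D_3^{1/2}.$$

By (3) and $y\le\delta$,

$$\|U\|_\infty\lesssim\delta^{2/3}y^{1/3},\qquad\|\nabla U\|_\infty\lesssim\delta^{1/3}y^{2/3}.$$

Hence (11) yields $|\mathcal N_3|\lesssim\delta^{1/3}y^{8/3}+\delta^{2/3}y^{4/3}D_3^{1/2}\lesssim\delta D_3$. $\square$

Since $E$ is nonincreasing, $\|U(t)\|_{H^3}\le C\|U_0\|_{H^3}\le\delta_0/2$ if $\theta$ is small. The solution of (10) is therefore global, and

$$\sup_{t\ge0}\|U\|_{H^3}^2+\int_0^\infty D\,dt\lesssim\|U_0\|_{H^3}^2. \tag{12}$$

## 5. Decay

Assume $I<\infty$, and define the nondecreasing function

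$$M(t)=I+\int_0^t\|U\|\,\|\nabla U\|\,ds .$$

**A pointwise bound.** Let $\Sigma=e^{-(b+\varepsilon r^2)t}\hat S_0$ be the freely relaxing stress, and put $W=\hat U-(0,0,0,\Sigma)$. For $r\le R$,

$$W_t+A(\xi)W=\widehat{N(U)}+(0,i\beta\Sigma\xi,0,0),\qquad W(0)=(\hat\sigma_0,\hat u_0,\hat n_0,0).$$

The data and sources satisfy

$$|W(0)|\lesssim I,\qquad|\Sigma\xi|\lesssim e^{-bt}\|\operatorname{div}\tau_0\|_1,\qquad|\widehat{N(U)}|\lesssim\|N(U)\|_1\lesssim\|U\|\,\|\nabla U\|.$$

The semigroup is bounded by (9), so Duhamel's formula gives $|W|\lesssim M(t)$. Thus, for almost every $\xi$,

$$|\hat U(t,\xi)|\lesssim M(t)+e^{-bt}|\hat S_0(\xi)|. \tag{13}$$

**Fourier splitting.** Let $(F,\mu,j)$ be either $(E,\,1+r^6,\,0)$ or $(E_3,\,r^6,\,3)$, and write $J=\langle H\hat U,\hat U\rangle$. In both cases Lemma 2 gives, for some $c_3>0$,

$$F=\int\mu J\,d\xi,\qquad F'+c_3\int\omega\mu J\,d\xi\le0 .$$

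Put $t_0=10/c_3$, $T=t+t_0$ and $\Omega=\{r^2\le t_0/T\}$. Outside $\Omega$ we have $c_3\omega\ge5/T$. On $\Omega$ we have $\mu\lesssim T^{-j}$, and $|\Omega|\lesssim T^{-3/2}$. By (13),

$$F'+\frac5TF\le\frac5T\int_\Omega\mu J\,d\xi\lesssim T^{-1-j}\big(T^{-3/2}M^2+e^{-2bt}\|S_0\|^2\big)\lesssim M^2T^{-\frac52-j}.$$

Multiply by $T^5$ and integrate. Since $M$ is nondecreasing, $F(0)\lesssim I^2$ and $\frac52-j>-1$, we get $F\lesssim M^2T^{-3/2-j}$. In particular,

$$\|U(t)\|\lesssim M(t)(1+t)^{-3/4},\qquad\|\nabla^3U(t)\|\lesssim M(t)(1+t)^{-9/4}. \tag{14}$$

**Boundedness of $M$.** By (14),

$$M'\lesssim(1+t)^{-3/4}\|\nabla U\|\,M.$$

By Cauchy–Schwarz and (12), $\int_0^\infty(1+t)^{-3/4}\|\nabla U\|\,dt\lesssim1$. Gronwall's inequality gives $M\lesssim I$. Interpolating in (14), we obtain

$$\|\nabla^mU\|\le\|U\|^{1-\frac m3}\|\nabla^3U\|^{\frac m3}\lesssim I(1+t)^{-\frac34-\frac m2},\qquad m=0,1,2,3. \tag{15}$$

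**The stress.** The last equation of (10) reads

$$S_t+(b-\varepsilon\Delta)S=\beta\,\mathbb Du+\Pi_RN(U)_S.$$

For $m\le2$, by (6), the $m$-th derivatives of the right side have $L^2$ norm at most $C\|\nabla^{m+1}U\|$. Duhamel's formula and (15) give

$$\|\nabla^mS(t)\|\lesssim e^{-bt}I+\int_0^te^{-b(t-s)}\|\nabla^{m+1}U(s)\|\,ds\lesssim I(1+t)^{-\frac54-\frac m2}. \tag{16}$$

## 6. Removing the truncation

Convergence, uniqueness and time continuity all follow from one $L^2$ estimate. Fix $t_1<\infty$. Let $U\in L^\infty(0,t_1;H^3)$ take values in a compact subset of $\mathcal O$, and set

$$\mathcal L_UZ=Z_t+AZ-\sum_lB_l(U)\partial_lZ .$$

The first-order coefficients of $\mathcal L_U$ are bounded and Lipschitz in $x$, with symmetric $vv$ blocks. Pair $\mathcal L_UZ$ with $Z$, apply (8), and absorb $\|\nabla Z_w\|$ using the diffusion term $\varepsilon\|\nabla Z_w\|^2$. For $Z\in L^2(0,t_1;H^2)\cap H^1(0,t_1;L^2)$ this gives

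$$\frac d{dt}\|Z\|^2\le C\|Z\|^2+\|\mathcal L_UZ\|^2. \tag{17}$$

Here $C$ also depends on the $H^3$ bound for $U$ and on the compact set.

**Existence.** For $R'\ge R\ge1$, the difference $Z=U^R-U^{R'}$ satisfies

$$\mathcal L_{U^R}Z=\sum_l\big(B_l(U^R)-B_l(U^{R'})\big)\partial_lU^{R'}-(1-\Pi_R)N(U^R)+(1-\Pi_{R'})N(U^{R'}).$$

By (6) and (12), the right side has $L^2$ norm at most $C(\|Z\|+R^{-2})$. Also $\|Z(0)\|\lesssim R^{-3}$. By (17), $U^R$ is Cauchy in $C([0,t_1];L^2)$ for every $t_1$. By interpolation with (12), it is also Cauchy in $C([0,t_1];H^2)$. The limit $U$ solves (2) with data $U_0$. It satisfies (12) by weak lower semicontinuity, and likewise (15) and (16) when $I<\infty$. In particular $\|U\|_{H^3}\le\delta_0$, so $\rho,\eta>0$.

**Uniqueness.** A solution with $X\in C([0,t_1];H^3)$ is continuous and tends to equilibrium as $|x|\to\infty$, uniformly in $t$. If $\rho>0$, the corresponding $U$ therefore takes values in a compact convex subset of $\mathcal O$. The difference $Z$ of two such solutions satisfies $\|\mathcal L_UZ\|\le C\|Z\|$, as above. If $Z(0)=0$, then (17) gives $Z=0$.

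**Continuity in $H^3$.** Let $\phi_h$ be a standard mollifier in $x$. Friedrichs' lemma [16] states that, for bounded Lipschitz $B$ and $Z\in L^2$, the commutator

$$\phi_h*(B\partial_lZ)-B\partial_l(\phi_h*Z)$$

has $L^2$ norm at most $C\|\nabla B\|_\infty\|Z\|$ and tends to zero in $L^2$ as $h\to0$.

Take $Z=\partial U$ with $\partial$ of order three. By (7), $\mathcal L_UZ=\mathcal R_\partial\in L^\infty(0,t_1;L^2)$. Friedrichs' lemma and dominated convergence give $\mathcal L_U(\phi_h*Z)\to\mathcal R_\partial$ in $L^2(0,t_1;L^2)$. Also $\phi_h*Z(0)\to\partial U_0$ in $L^2$. Applying (17) to $\phi_h*Z-\phi_{h'}*Z$ shows that $\phi_h*Z$ is Cauchy in $C([0,t_1];L^2)$. Hence $U$, and so $X$, belongs to $C([0,\infty);H^3)$.

**Time derivatives.** Since $H^2$ is an algebra, the equations give $(\rho_t,u_t)\in C([0,\infty);H^2)$ and $(\eta_t,\tau_t)\in C([0,\infty);H^1)$. By (2) and (6), $\|w_t\|_{H^2}^2\lesssim D$, which is integrable by (12). This completes the proof of the theorem. $\blacksquare$

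## 7. Why the correction is necessary

This section is not used in the proof of the theorem.

**Proposition.** For every admissible choice of parameters, there are arbitrarily small $H^3$ data for which $\eta-\tilde\eta\notin L^2(0,\infty;L^2)$.

*Proof.* Let $\mathbf e=(-\alpha/c,0,1,0)$. Then $A(\xi)\mathbf e=(0,0,\varepsilon r^2,0)$, so (9) gives

$$|e^{-tA(\xi)}\mathbf e-\mathbf e|\le C_1r^2t.$$

Take $U_0=f\mathbf e$, where $\hat f=\vartheta\,r^{-5/4}\mathbf 1_{r\le1}$ and $\vartheta>0$ is small. The function $f$ is real and $\|f\|_{H^3}\lesssim\vartheta$.

By (12), $\|N(U)\|_1\lesssim\|U\|\,\|\nabla U\|$ belongs to $L^2(0,\infty)$. For $r\le1$, (9) and Cauchy–Schwarz therefore give

$$\Big|\int_0^te^{-(t-s)A(\xi)}\widehat{N(U)}\,ds\Big|\le\frac Cr .$$

Choose $r_0\in(0,1]$ so that $C/r\le\hat f/4$ for $r\le r_0$. For such $r$ and for $t\le(2C_1r^2)^{-1}$, Duhamel's formula gives $|\hat n(t,\xi)|\ge\hat f/2-C/r\ge\hat f/4$. Hence

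$$\int_0^\infty\|n\|^2dt\gtrsim\vartheta^2\int_0^{r_0}r^{-5/2}\,r^{-2}\,r^2\,dr=\infty.\qquad\square$$
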